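\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\vac}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Strong convergence via creation operators]
{An elementary proof of strong asymptotic freeness for free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Brannan's theorem that the rescaled generators of $O_N^+$ converge strongly to a free semicircular system. Working directly from the defining relations, we show that the generators in an $n \times n$ corner lie within $2n/(N-1)$, in operator norm, of an exact free semicircular system.
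\end{abstract}
\maketitle

\section{Introduction} \label{section:intro}

Let $g$ be a Haar distributed element of the orthogonal group $O_N$. When $N$ is large, any fixed collection of the rescaled entries $\sqrt{N}g_{ij}$ behaves like a family of independent standard Gaussian variables \cite{DiFr87}, so that integrals of polynomials over $O_N$ are close to Gaussian integrals. This note concerns the free counterpart of this fact, in which operator norms converge as well as integrals.

The \textit{free orthogonal quantum group} $O_N^+$ is due to S. Wang \cite{Wa}. Its algebra $C(O_N^+)$ is the universal unital C$^\ast$-algebra with self-adjoint generators $\{u_{ij}\}_{1 \le i,j \le N}$ and relations
\begin{equation} \label{eq:rel}
\sum_{m=1}^N u_{im}u_{jm} = \sum_{m=1}^N u_{mi}u_{mj} = \delta_{ij}1.
\end{equation}
The coproduct is the $\ast$-homomorphism given by $\Delta(u_{ij}) = \sum_m u_{im} \otimes u_{mj}$. By a theorem of S. Woronowicz \cite{Wo}, there is a unique state $h = h_N$ on $C(O_N^+)$, the \textit{Haar state}, with
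\[
(h \otimes \id)\Delta(x) = (\id \otimes h)\Delta(x) = h(x)1 \qquad (x \in C(O_N^+)).
\]
We write $\Pol(O_N^+)$ for the span of the monomials in the generators, $L^2(O_N^+)$ for the GNS space of $h$, and $\|x\|_{L^\infty(O_N^+)}$ for the norm of $x$ acting on this space. Let $S_N = \{s_{ij}^{(N)}\}_{i,j \in \N}$ be the family with $s_{ij}^{(N)} = \sqrt{N}u_{ij}$ for $i,j \le N$ and $s_{ij}^{(N)} = 0$ otherwise. Its limit is described in the language of free probability \cite{VoDyNi}.

\begin{defn}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
\begin{enumerate}
\item A family $\{s_r\}$ of self-adjoint elements of $M$ is a \textit{free semicircular system} if each $s_r$ has distribution $\frac{1}{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$, and $\tau(y_1 \cdots y_k) = 0$ whenever each $y_m$ is a polynomial of trace zero in $s_{r(m)}$ and consecutive indices $r(m)$ are distinct.
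\item Let $S = \{s_{ij}\}_{i,j \in \N} \subset M$. Then $S_N \to S$ \textit{in distribution} if $h_N(P(S_N)) \to \tau(P(S))$ for every non-commutative polynomial $P \in \C\langle X_{ij} : i,j \in \N\rangle$.
\item The convergence is \textit{strong} \cite{Ma12} if also $\|P(S_N)\|_{L^\infty(O_N^+)} \to \|P(S)\|$ for every such $P$.
\end{enumerate}
\end{defn}

T. Banica and B. Collins \cite{BaCo} used the Weingarten calculus to prove that $S_N$ converges in distribution to a free semicircular system. With P. Zinn-Justin \cite{BaCoZJ}, they then determined the spectral measure of one generator, which gives norm convergence for polynomials in a single variable. The general case is due to M. Brannan.

\begin{thm}[\cite{Br}] \label{thm:main}
Let $S = \{s_{ij}\}_{i,j \in \N}$ be a free semicircular system in $(M,\tau)$. Then $S_N \to S$ strongly in distribution as $N \to \infty$.
\end{thm}

The proof in \cite{Br} compares operator norms with $L^p$-norms uniformly in $N$, and then applies the theorem of Banica and Collins. The comparison rests on Banica's classification of the representations of $O_N^+$ \cite{Ba0}, on R. Vergnioux's property of rapid decay \cite{Ve}, and on a bound for the rapid decay constant obtained from Temperley--Lieb recoupling theory. The same strategy has since been applied to $q$-Gaussians by A. Miyagawa \cite{Mi}.

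Our purpose is to prove Theorem \ref{thm:main} without any of these tools. We write down the action of $u_{ij}$ on $L^2(O_N^+)$ as $a_{ij} + a_{ij}^*$, where $a_{ij}$ is an explicit creation operator. One sees from the formula that any fixed number of the operators $\sqrt{N}a_{ij}$ are nearly isometries with orthogonal ranges. A polar decomposition makes them exactly so, and the sums of such isometries with their adjoints form a free semicircular system. Convergence of moments and of norms then follow together, at the rate $1/N$. Besides basic operator theory, we use only the existence of $h$ and D. Voiculescu's Fock space model for semicircular systems (Theorem \ref{thm:Voiculescu}).

The ingredients have earlier sources. Lemma \ref{lem:T} is a form of H. Wenzl's recursion \cite{We}. In the form used here it is found in the work of E. Habbestad and S. Neshveyev \cite[Proposition 1.7]{HaNe}; see also \cite{ArKa}. Proposition \ref{prop:model} is a direct construction of the Peter--Weyl decomposition of \cite{Ba0}, and the splitting into ascending and descending parts is familiar from \cite{Ve05}. Polar decomposition was used to straighten deformed Cuntz relations by P. J{\o}rgensen, L. Schmitt and R. Werner \cite{JoScWe} and by K. Dykema and A. Nica \cite{DyNi}. The idea of deducing strong convergence from the rigidity of these relations appears in D. Shlyakhtenko's appendix to \cite{Ma12}, and more recently in \cite[Section 4.3]{Sh} and \cite{GaKE}. What we add is the observation that these ideas combine to prove Theorem \ref{thm:main}, together with the resulting estimate (Proposition \ref{prop:coupling}).

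Section \ref{sect:prelim} constructs the operators $a_{ij}$, and Section \ref{sect:mainresult} proves the theorem. Section \ref{sect:applications} records the rate of convergence and some further consequences.

\section{Preliminaries on $O_N^+$} \label{sect:prelim}

\subsection{The Full Fock Space}

For a finite set $I$, let $\{e_i\}_{i \in I}$ be the standard basis of $\C^I$ and put $\F_I = \bigoplus_{k \ge 0} (\C^I)^{\otimes k}$. The vacuum vector is $\vac = 1 \in (\C^I)^{\otimes 0} = \C$, and the creation operators are $\ell_i\xi = e_i \otimes \xi$.

\begin{thm}[{\cite[Section 2.6]{VoDyNi}}] \label{thm:Voiculescu}
The vacuum state $\langle \,\cdot\, \vac, \vac\rangle$ is a faithful trace on the von Neumann algebra generated by $\{\ell_i + \ell_i^*\}_{i \in I}$, and these operators form a free semicircular system.
\end{thm}

A faithful state $\tau$ determines norms through $\|x\| = \lim_m \tau((x^*x)^m)^{1/2m}$. Hence a polynomial has the same trace and the same norm in this model as in any other free semicircular system indexed by $I$.

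\subsection{Traceless Tensors}

Fix $N \ge 2$, and take $I = \{1,\ldots,N\}$ and $H = \C^N$. Let $J_k \subset H^{\otimes k}$ be the span of the tensors of the form $\xi \otimes \big(\sum_i e_i \otimes e_i\big) \otimes \eta$, so that $J_0 = J_1 = 0$. Put
\[
E_k = H^{\otimes k} \ominus J_k, \qquad E = \bigoplus_{k \ge 0} E_k \subset \F_I, \qquad T_i = p\,\ell_i|_E,
\]
where $p$ is the orthogonal projection onto $E$. Each $T_i$ is a contraction mapping $E_k$ into $E_{k+1}$. Since $\ell_i J_k \subset J_{k+1}$, we have $T_i^* = \ell_i^*|_E$ and $T_i p = p\,\ell_i$.

A tensor is orthogonal to $J_{k+1} = H \otimes J_k + (\sum_i e_i \otimes e_i) \otimes H^{\otimes (k-1)}$ when it is orthogonal to both summands. Thus
\begin{equation} \label{eq:E}
E_{k+1} = \Big\{ \sum_i e_i \otimes \xi_i \ : \ \xi_i \in E_k, \ \sum_i T_i^*\xi_i = 0 \Big\} \qquad (k \ge 1).
\end{equation}
Every $\xi \in E_k$ with $k \ge 1$ can be written as $\xi = \sum_i e_i \otimes T_i^*\xi$. Applying $p$ to this identity, and comparing it with \eqref{eq:E}, gives respectively
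\begin{equation} \label{eq:easy}
\sum_i T_iT_i^* = 1 \ \text{ on } E_k \ (k \ge 1), \qquad \qquad \sum_i T_i^*T_i^* = 0 \ \text{ on } E.
\end{equation}

Define numbers $q_k$ by $q_0 = 0$ and $q_{k+1} = 1/(N - q_k)$. By induction,
\begin{equation} \label{eq:q}
\frac{1}{N} \le q_k \le \frac{1}{N-1} \qquad (k \ge 1).
\end{equation}

\begin{lem} \label{lem:T}
For every $k \ge 0$, the following identities hold on $E_k$:
\begin{equation} \label{eq:T}
T_i^*T_j + q_k T_iT_j^* = \delta_{ij}1, \qquad \qquad q_{k+1}\sum_i T_i^*T_i = 1.
\end{equation}
\end{lem}

\begin{proof}
The second identity follows from the first by summing over $i = j$ and using \eqref{eq:easy}. The first is clear for $k = 0$. Let $k \ge 1$ and assume both identities on $E_{k-1}$. By the second one, the map
\[
W : E_{k-1} \to H \otimes E_k, \qquad W\xi = \sqrt{q_k}\sum_i e_i \otimes T_i\xi,
\]
is an isometry. Its adjoint is $W^*(e_j \otimes \xi) = \sqrt{q_k}\,T_j^*\xi$, so $\ker W^* = E_{k+1}$ by \eqref{eq:E}. Therefore $p + WW^* = 1$ on $H \otimes E_k$. The $(i,j)$ matrix entry of this equation is the first identity on $E_k$.
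\end{proof}

\subsection{A Fock Model for $L^2(O_N^+)$}

Put $K_k = E_k \otimes E_k$, $K = \bigoplus_{k \ge 0} K_k$ and $\Omega = \vac \otimes \vac \in K_0$. Define $a_{ij} \in \B(K)$ by
\[
a_{ij}|_{K_k} = \sqrt{q_{k+1}}\; T_i \otimes T_j, \qquad \text{so that} \qquad a_{ij}^*|_{K_k} = \sqrt{q_k}\; T_i^* \otimes T_j^*.
\]

\begin{prop} \label{prop:model}
There is a representation $\pi$ of $C(O_N^+)$ on $K$ with $\pi(u_{ij}) = a_{ij} + a_{ij}^*$, and $(K,\pi,\Omega)$ is the GNS triple of the Haar state.
\end{prop}

\begin{proof}
By \eqref{eq:easy}, the sums $\sum_m a_{im}a_{jm}$ and $\sum_m a_{im}^*a_{jm}^*$ vanish. So on $K_k$, by \eqref{eq:easy} and \eqref{eq:T},
\begin{align*}
\sum_m (a_{im} + a_{im}^*)(a_{jm} + a_{jm}^*)
&= T_i^*T_j \otimes q_{k+1}\sum_m T_m^*T_m + q_k T_iT_j^* \otimes \sum_m T_mT_m^* \\
&= (T_i^*T_j + q_kT_iT_j^*) \otimes 1 = \delta_{ij}1.
\end{align*}
Exchanging the two tensor factors gives the other relation in \eqref{eq:rel}. Hence $\pi$ exists.

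For $\xi,\eta \in H^{\otimes k}$, define $u(\xi,\eta) \in \Pol(O_N^+)$ by bilinear extension of
\[
u(e_{i_1} \otimes \cdots \otimes e_{i_k},\, e_{j_1} \otimes \cdots \otimes e_{j_k}) = u_{i_1j_1} \cdots u_{i_kj_k}, \qquad u(\vac,\vac) = 1.
\]
If $\xi \in J_k$, then \eqref{eq:rel} reduces $u(\xi,\eta)$ to a combination of monomials of degree $k-2$. By induction on the degree, $\Pol(O_N^+)$ is therefore spanned by the elements $u(\xi,\eta)$ with $k \ge 0$, $\xi \in E_k$ and $\eta \in H^{\otimes k}$. We claim that for these elements
\begin{equation} \label{eq:vacuum}
\pi(u(\xi,\eta))\Omega = \sqrt{q_1 \cdots q_k}\; \xi \otimes p\eta.
\end{equation}
This is trivial for $k = 0$. For $k \ge 1$ we may take $\eta = e_j \otimes \eta'$. Then $u(\xi,\eta) = \sum_i u_{ij}\,u(T_i^*\xi,\eta')$, and by induction
\[
\pi(u(\xi,\eta))\Omega = \sqrt{q_1 \cdots q_{k-1}} \sum_i (a_{ij} + a_{ij}^*)(T_i^*\xi \otimes p\eta').
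\]
By \eqref{eq:easy}, the terms with $a_{ij}^*$ sum to zero, and those with $a_{ij}$ sum to $\sqrt{q_k}\,\xi \otimes T_jp\eta' = \sqrt{q_k}\,\xi \otimes p\eta$. This proves \eqref{eq:vacuum}.

It follows from \eqref{eq:vacuum} that $\Omega$ is cyclic, and that the state $\omega = \langle \pi(\cdot)\Omega,\Omega\rangle$ vanishes on $u(\xi,\eta)$ whenever $\xi \in E_k$ and $k \ge 1$. Now $\Delta(u(\xi,\eta)) = \sum_\zeta u(\xi,\zeta) \otimes u(\zeta,\eta)$, where $\zeta$ runs over the standard basis of $H^{\otimes k}$. Consequently the identity
\[
(\omega \otimes \id)\Delta(x) = \omega(x)1
\]
holds on our spanning set: both sides are zero when $k \ge 1$, and $x$ is a scalar when $k = 0$. Applying $h$ and using its invariance, we get $\omega(x) = (\omega \otimes h)\Delta(x) = h(x)$ for all $x$ in the dense subalgebra $\Pol(O_N^+)$.
\end{proof}

\section{Main Result} \label{sect:mainresult}

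By Proposition \ref{prop:model}, both $h(x) = \langle \pi(x)\Omega,\Omega\rangle$ and $\|x\|_{L^\infty(O_N^+)} = \|\pi(x)\|$ can be read off on $K$. It is therefore enough to find a free semicircular system on $K$ which is close in norm to the rescaled generators. Throughout this section we fix $n \ge 1$ and $N \ge n+2$, and write
\[
\Lambda = \{1,\ldots,n\}^2, \qquad \epsilon = \frac{n}{N-1} < 1.
\]

\subsection{Approximation by a free semicircular system}

We first correct the operators $\sqrt{N}a_\alpha$, $\alpha \in \Lambda$, to isometries.

\begin{lem} \label{lem:polar}
There are operators $\{v_\alpha\}_{\alpha \in \Lambda} \subset \B(K)$ such that
\[
v_\alpha^*v_\beta = \delta_{\alpha\beta}1, \qquad v_\alpha K_k \subset K_{k+1}, \qquad \|\sqrt{N}a_\alpha - v_\alpha\| \le \epsilon.
\]
\end{lem}

\begin{proof}
Let $R : \C^\Lambda \otimes K \to K$ be the row operator $R(e_\alpha \otimes \zeta) = \sqrt{N}a_\alpha\zeta$. Then $R^*R$ preserves each subspace $\C^\Lambda \otimes K_k \cong (\C^n \otimes E_k)^{\otimes 2}$, and by Lemma \ref{lem:T} it acts there as
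\[
Nq_{k+1}\, G \otimes G, \qquad \text{where} \quad G = [T_i^*T_j]_{i,j \le n} = 1 - q_k[T_iT_j^*]_{i,j \le n}.
\]
The matrix $[T_iT_j^*]_{i,j \le n}$ is a column of $n$ contractions times its adjoint, so it lies between $0$ and $n$. By \eqref{eq:q} we obtain $1 - \epsilon \le G \le 1$ and $1 \le Nq_{k+1} \le 1 + \epsilon$. Hence $(1-\epsilon)^2 \le R^*R \le 1 + \epsilon$, and so $\||R| - 1\| \le \epsilon < 1$.

It follows that $V = R|R|^{-1}$ is an isometry, that it maps $\C^\Lambda \otimes K_k$ into $K_{k+1}$, and that $\|R - V\| = \|V(|R| - 1)\| \le \epsilon$. Put $v_\alpha\zeta = V(e_\alpha \otimes \zeta)$.
\end{proof}

These isometries are a multiple of the creation operators on $\F_\Lambda$. This is the Wold decomposition (see \cite{Po}), whose proof is immediate in the presence of a grading.

\begin{prop} \label{prop:coupling}
There are a closed subspace $L \subset K$ containing $\Omega$ and a unitary $\Phi : \F_\Lambda \otimes L \to K$ with $\Phi(\vac \otimes \Omega) = \Omega$, such that the operators $\tilde s_\alpha = \Phi\big((\ell_\alpha + \ell_\alpha^*) \otimes 1\big)\Phi^*$ satisfy
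\[
\big\|\pi(\sqrt{N}u_\alpha) - \tilde s_\alpha\big\| \le \frac{2n}{N-1} \qquad (\alpha \in \Lambda).
\]
\end{prop}

\begin{proof}
Let $L = \bigcap_\alpha \ker v_\alpha^*$, which is the range of the projection $1 - \sum_\alpha v_\alpha v_\alpha^*$. Since the $v_\alpha$ raise degree by one, $\Omega \in L$. The relations $v_\alpha^*v_\beta = \delta_{\alpha\beta}1$ and $v_\alpha^*L = 0$ show that
\[
\Phi(e_{\alpha_1} \otimes \cdots \otimes e_{\alpha_m} \otimes \zeta) = v_{\alpha_1} \cdots v_{\alpha_m}\zeta \qquad (m \ge 0, \ \zeta \in L)
\]
defines an isometry with $\Phi(\ell_\alpha \otimes 1) = v_\alpha\Phi$. We have $K_0 \subset L$ and $K_{k+1} \subset L + \sum_\alpha v_\alpha K_k$, so by induction the range of $\Phi$ contains every $K_k$. Thus $\Phi$ is unitary and $\tilde s_\alpha = v_\alpha + v_\alpha^*$. As $\pi(u_\alpha) = a_\alpha + a_\alpha^*$, the estimate follows from Lemma \ref{lem:polar}.
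\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write a given polynomial as $P = \sum_w c_w w$, a finite sum over monomials $w$ of degree $|w|$. Choose $n$ so that only the variables $X_{ij}$ with $i,j \le n$ occur. For $N \ge n+2$, let $\tilde S = \{\tilde s_\alpha\}_{\alpha \in \Lambda}$ be as in Proposition \ref{prop:coupling}. By Theorem \ref{thm:Voiculescu},
\[
\langle P(\tilde S)\Omega,\Omega\rangle = \tau(P(S)), \qquad \|P(\tilde S)\| = \|P(S)\|.
\]
The operators $\tilde s_\alpha$ and $\pi(\sqrt{N}u_\alpha)$ have norm at most $2 + 2\epsilon \le 4$. Replacing one letter at a time in each monomial, we get
\begin{equation} \label{eq:telescope}
\|\pi(P(S_N)) - P(\tilde S)\| \le \frac{2n}{N-1}\sum_w |w|\,4^{|w|-1}|c_w|.
\end{equation}
By Proposition \ref{prop:model}, the right-hand side therefore bounds both
\[
\big|h_N(P(S_N)) - \tau(P(S))\big| \qquad \text{and} \qquad \big|\, \|P(S_N)\|_{L^\infty(O_N^+)} - \|P(S)\| \,\big|,
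\]
and it tends to $0$ as $N \to \infty$.
\end{proof}

\section{Some Applications and Consequences} \label{sect:applications}

\subsection{Polynomials with operator coefficients}

The estimate \eqref{eq:telescope} uses nothing about the coefficients except their norms. This gives a quantitative form of the result on matrix coefficients in \cite[Section 4.2]{Br}, with no dependence on the size of the matrices.

\begin{cor} \label{cor:coeff}
Let $A$ be a unital C$^\ast$-algebra, let $P = \sum_w c_w \otimes w \in A \otimes \C\langle X_{ij} : i,j \le n\rangle$, and let $N \ge n+2$. Then
\[
\Big|\, \|P(S_N)\|_{A \otimes_{\min} \B(L^2(O_N^+))} - \|P(S)\|_{A \otimes_{\min} M} \Big| \le \frac{2n}{N-1}\sum_w |w|\,4^{|w|-1}\|c_w\|.
\]
If $P$ is self-adjoint, the same bound holds for the Hausdorff distance between the two spectra.
\end{cor}

\begin{proof}
The assignment $s_\alpha \mapsto \tilde s_\alpha$ extends to an isomorphism of the C$^\ast$-algebras they generate, so $P(S)$ and $P(\tilde S)$ have the same norm and spectrum. Now use \eqref{eq:telescope} with $\|c_w\|$ in place of $|c_w|$, and the fact that the spectra of self-adjoint operators $x,y$ are within Hausdorff distance $\|x - y\|$.
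\end{proof}

\begin{rem}
The order $1/N$ cannot be improved. By \cite{BaCoZJ}, $\|u_{11}\|_{L^\infty(O_N^+)} = 2/\sqrt{N+2}$, so that $\|\sqrt{N}u_{11}\|_{L^\infty(O_N^+)} = 2 - 2/N + O(N^{-2})$. For $n = 1$, even the constant in Proposition \ref{prop:coupling} is thus asymptotically sharp.
\end{rem}

\subsection{The free unitary quantum groups}

In \cite[Section 4.1]{Br}, strong convergence of the generators of $U_N^+$ to a free circular system is deduced from the statement of Theorem \ref{thm:main}, Banica's free complexification theorem \cite{Ba}, and P. Skoufranis' theorem on free products \cite{Sk}. That deduction applies unchanged, so the unitary case no longer depends on rapid decay for $O_N^+$ either.

\subsection{Concluding remarks}

In the language of \cite{Ba0}, the space $E_k$ carries the $k$-th irreducible representation of $O_N^+$, the number $q_k$ is $\dim E_{k-1}/\dim E_k$, and \eqref{eq:vacuum} expresses the Schur orthogonality relations. This explains the choice of $a_{ij}$, although none of it is used above. The operators $\tilde s_\alpha$ act on $L^2(O_N^+)$, and we do not claim that they belong to $L^\infty(O_N^+)$. Finally, our argument bypasses the uniform rapid decay and $L^p$--$L^\infty$ inequalities of \cite{Br} and does not reprove them. Those inequalities involve all $N^2$ generators at once and remain of independent interest.

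\end{document}
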